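\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\CSp}{\operatorname{CSp}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\GG}{\operatorname{G}_2}
\newcommand{\GGC}{\mathbb G_2}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\Lt}{\mathcal L_-^{\tau}}
\newcommand{\Lts}{\mathcal L_-^{\tau,\sigma}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
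\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Generators from dressing]{Generators for Rational Loop Groups from the Dressing Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loop group, simple element, dressing, generator theorem, symmetric space}

\begin{abstract}
Donaldson, Fox and Goertsches proved that simple elements generate the rational loop groups of $\CSp(n,\C)$, $\SO(n,\C)$ and $\GGC$ with the compact reality condition, and gave generators for the twisted loop groups. Their proofs analyse the poles of a loop separately for each group. We show that all of these theorems follow from the dressing formula for a single simple element, together with the singular value decomposition of a meromorphic matrix function. No induction on the order of a pole is needed. We also correct the list of generators in two twisted cases.
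\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two purposes:
\begin{itemize}
\item to give one short proof of the theorem of Donaldson--Fox--Goertsches \cite{DFG} that simple elements generate the rational loop groups of $\CSp(n,\C)$, $\SO(n,\C)$ and $\GGC$;
\item to obtain generators for the twisted loop groups from the same argument.
\end{itemize}

Rational loops act on solutions of integrable systems by dressing, and for simple elements this action is given by an algebraic formula \cite{TU}. A generator theorem reduces every rational dressing to that formula. The first such theorem is Uhlenbeck's, for $\GL(n,\C)$ \cite{U}, and Terng--Wang \cite{TW} treated the twisting associated to $\Un(n)/\Or(n)$. Following Uhlenbeck, the proofs in \cite{DFG} inspect the leading Laurent coefficients at a pole and find a simple element that lowers the order of the pole or the rank of its leading coefficient. This has to be done anew for each group. Zeros need a further argument for $\CSp(n,\C)$, and so do first order poles for $\GGC$. Noncompact reality conditions were studied later in \cite{Go,WGW}, and factorisation algorithms for real classical groups in \cite{LLY}.

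We argue in a different order and prove the dressing formula first. Fix a point $\al$. Let $\cG$ be the group of germs at $\al$ of meromorphic loops, $\cG_+$ the subgroup of regular germs, and $\Gamma$ the subgroup generated by the simple elements attached to $\al$. The germs whose singularity can be removed by simple elements form the set $\cG_+\Gamma$. The dressing formula $ph=\hat h\hat p$ says that this set is stable under left multiplication by simple elements, and it is plainly stable under $\cG_+$. By a singular value decomposition, these two kinds of germs generate $\cG$. Hence $\cG_+\Gamma=\cG$. All that we need to know about the individual groups is an elementary lemma on eigenvalues, proved in Section \ref{sec:simple}.

Section \ref{sec:dressing} contains the dressing formula. For the classical groups it is well known \cite{U,TU,Bu,DFG}. For $\GGC$, where \cite{DFG} derives dressing from the generator theorem, we get it directly from the identity \eqref{eq:trick}. A related device turns nilpotent loops into products of projective ones in \cite{WGW}.

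In Section \ref{sec:gen} we prove the generator theorem. The decomposition of $\cG$ used there is the Cartan decomposition of Iwahori--Matsumoto \cite{IM}; see also \cite{AHH}. We include a proof, modelled on the analytic singular value decomposition \cite{BBMN}. The closest precedent for its use is the work of Burstall--Guest \cite{BG} and Correia--Pacheco \cite{CP}. They start from the Bruhat decomposition of Pressley--Segal \cite{PS} and factor algebraic loops into loops of low degree, which are not required to be simple elements.

Section \ref{sec:twisted} treats the twisted loop groups. Purely imaginary singularities are handled by the same argument applied to a real form of the group. We recover the generators of \cite{DFG}, except in two cases where the statement printed there cannot hold: a scalar factor is missing for $\CSp(n)/\Un(n)$, and a family of generators is missing for $\SO(2m)/\Un(m)$. All references to \cite{DFG} are to the preprint of March 2008, and none of its results is used.

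\section{Rational loop groups and simple elements}\label{sec:simple}

\subsection{The loop groups}
Let $G\subset\GL(V)$ be one of the following groups, and $\g$ its Lie algebra:
\begin{itemize}
\item $\CSp(n,\C)$, the group preserving up to scale the form ${}^tvJw$ on $V=\C^{2n}$, where $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$;
\item $\SO(n,\C)$, for the form $\langle v,w\rangle={}^tvw$ on $V=\C^n$;
\item $\GGC\subset\SO(7,\C)$, the automorphism group of $V=\operatorname{Im}\mathbb O\otimes\C$ with the imaginary part $v\cdot w$ of the octonion product.
\end{itemize}
Adjoints $A^*$, orthogonality $\perp$ and projections $\pi_E$ always refer to the standard hermitian inner product. The involution $\tau(A)=(A^*)^{-1}$ preserves $G$.

The {\bf rational loop group} $\Lt(G,V)$ consists of the rational matrix functions $g$ that take values in $G$ off a finite set and satisfy
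\[
g(\infty)=I,\qquad \tau(g(\ol\la))=g(\la).
\]
We call $g$ {\bf regular} at a point if $g$ and $g^{-1}$ are holomorphic there, and {\bf singular} otherwise. The singular set of $g\in\Lt(G,V)$ is finite and invariant under conjugation. It misses $\R$, where $g$ is unitary. By Liouville's theorem it is empty only if $g=I$.

\subsection{Simple elements}
Call $H\in\g$ {\bf integral} if it is hermitian with integer eigenvalues. If $V_m$ are its eigenspaces, then $z^H=\sum_m z^m\pi_{V_m}$ lies in $G$ for all $z\ne0$. For $\al\in\C\setminus\R$ the {\bf simple element}
\[
p_{\al,H}=z_\al^H,\qquad z_\al(\la)=\frac{\la-\al}{\la-\ol\al},
\]
belongs to $\Lt(G,V)$ and is regular off $\{\al,\ol\al\}$.

\begin{defn}
The {\bf admissible} subspaces $E\subset V$ and their operators $H_E$ are as follows.
\begin{center}
\begin{tabular}{c|l|c}
$G$ & $E$ & $H_E$\\ \hline
$\CSp(n,\C)$ & Lagrangian subspace & $\pi_E$\\
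$\SO(n,\C)$ & isotropic line & $\pi_E-\pi_{\ol E}$\\
$\GGC$ & isotropic plane with $E\cdot E=0$ & $\pi_E-\pi_{\ol E}$
\end{tabular}
\end{center}
The planes in the last row are called {\bf complex coassociative}. We call the elements $\pm H_E$ {\bf basic}, and write $p_{\al,E}=p_{\al,H_E}$.
\end{defn}

Basic elements do lie in $\g$. In the first row this is because $E^\perp=J\ol E$ is also Lagrangian, and in the second because ${}^t\pi_E=\pi_{\ol E}$. For the third, identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(u\wedge v)x=\langle u,x\rangle v-\langle v,x\rangle u$, and recall that $\g$ is the kernel of $u\wedge v\mapsto u\cdot v$ (see \cite[Lecture 22]{FH} for the facts on $\GGC$ that we use). If $u,v$ is an orthonormal basis of $E$, then $X=u\wedge v\in\g$ is a partial isometry from $\ol E$ onto $E$. Hence $H_E=[X,X^*]\in\g$.

\subsection{Real forms}
The twistings considered in \cite{DFG} come from the involutions $\sigma(A)=s\,{}^tA^{-1}s^{-1}$, where
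\begin{itemize}
\item $s=I$ for $\CSp(n,\C)$, which gives $\CSp(n)/\Un(n)$;
\item $s\in\Or(n)$ with $s^2=\pm I$ for $\SO(n,\C)$, which gives the real Grassmannians and $\SO(2m)/\Un(m)$;
\item $s$ is an involution in the compact group $\GG$ for $\GGC$, which gives $\GG/\SO(4)$.
\end{itemize}
Define the antiunitary map $jv=s\ol v$. Then $j^2=s^2$ and $\sigma\tau(A)=jAj^{-1}$. Let $G^j$ be the group of elements of $G$ that commute with $j$.

From now on $G_0$ denotes either $G$ or $G^j$, regarded as a real Lie group with Lie algebra $\g_0$. For the untwisted theorem only $G_0=G$ is needed. Let $K$ be the group of unitary elements of $G_0$ and $\fp$ the space of hermitian elements of $\g_0$. Conjugation by $K$ permutes the basic elements of $\fp$, and for $G_0=G^j$ we have $H_E\in\fp$ exactly when $jE=E$.

Since $G_0$ is real algebraic and closed under adjoints, the following textbook facts apply \cite[Proposition 1.143 and Section VII.2]{Kn}.
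\begin{enumerate}
\item[(F1)] The logarithm of a positive definite element of $G_0$ lies in $\fp$.
\item[(F2)] A maximal abelian subspace $\fa\subset\fp$ meets every $K$-orbit in $\fp$.
\item[(F3)] Given $H\in\fp$, every element of $G_0$ has the form $bk$, where $k\in K$ and $b$ is a product of factors $e^\xi$ with $\xi\in\g_0$, $[H,\xi]=m\xi$ and $m\ge0$.
\end{enumerate}
The last is the Iwasawa decomposition $G_0=NAK$, chosen so that $H$ is dominant.

\begin{lem}\label{lem:linear}\hspace{1cm}
\begin{enumerate}
\item Every integral $H\in\fp$ is a sum of commuting basic elements of $\fp$, unless $G_0=G^j$ and $j^2=-I$. In that case it is a sum of commuting elements $H_L+H_{jL}\in\fp$, with $L$ a line and $L\oplus jL$ an isotropic plane.
\item Let $H\in\fp$ be basic. For $\CSp(n,\C)$ and $\SO(n,\C)$ the eigenvalues of $\ad H$ are at least $-1$. For $\GGC$ they are at least $-2$, and $H=H'+H''$ with commuting basic $H',H''\in\fp$ such that $\ad H'=-1$ on the $(-2)$-eigenspace of $\ad H$.
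\end{enumerate}
\end{lem}

\begin{proof}
For $\CSp(n,\C)$ we may assume by (F2) that $H$ is diagonal. The integral diagonal elements are $\diag(m_1,\dots,m_n,c-m_1,\dots,c-m_n)$ with $c,m_i\in\Z$. This lattice is generated by its elements with $c=1$ and $m_i\in\{0,1\}$, which are basic. Part (2) holds because $H_E$ is a projection.

For $\SO(n,\C)$ the eigenspaces $V_m$ of $H$ with $m>0$ are isotropic, and $V_{-m}=\ol{V_m}$. Split each of them into orthogonal lines $L$. Then $H$ is the sum of the corresponding commuting elements $mH_L$. If $G_0=G^j$, then $j$ preserves $V_m$, so the lines can be chosen $j$-invariant when $j^2=I$, and in pairs $L,jL$ when $j^2=-I$. Part (2) holds because $\g=\Lambda^2V$ and $\Lambda^2\ol L=0$.

For $\GGC$ we may assume $H\in\fa$. Both $\GG$ and $\GG/\SO(4)$ have rank two, so $\fa$ spans a Cartan subalgebra of $\g$. In the usual coordinates $\fa=\{x\in\R^3\mid\sum x_i=0\}$, the weights of $V$ are $0,\pm x_i$, and the roots are $\pm x_i$ and $x_i-x_l$ with $i\neq l$. The integral elements are generated by the permutations of $(1,-1,0)$. These are basic: the $1$-eigenspace $E$ is an isotropic plane, and $E\cdot E\subset V_2=0$. Comparing eigenvalues shows that $\fa$ has no other basic elements. On $H=(1,-1,0)$ the only root with value below $-1$ is $x_2-x_1$, with value $-2$. Take $H'=(1,0,-1)$ and $H''=(0,-1,1)$.
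\end{proof}

\section{Dressing}\label{sec:dressing}

Let $\cG=\cG(G_0)$ be the group of germs at $z=0$ of meromorphic matrix functions $g$ such that $g(t)\in G_0$ for small real $t\ne0$. Let $\cG_+$ be the subgroup of germs that are regular at $0$. For integral $H\in\fp$ we have $z^H\in\cG$, and
\begin{equation}\label{eq:conj}
z^H\xi z^{-H}=z^m\xi\qquad\text{whenever }[H,\xi]=m\xi.
\end{equation}

\begin{prop}\label{prop:dressing}
Let $H\in\fp$ be integral and $h\in\cG_+$.
\begin{enumerate}
\item If $h$ is constant, or the eigenvalues of $\ad H$ are at least $-1$, then
\[
z^Hh\in\cG_+\,z^{\hat H}
\]
for some $K$-conjugate $\hat H$ of $H$. If $E$ is the top eigenspace of $H$, that of $\hat H$ is $h(0)^{-1}E$.
\item Suppose that the eigenvalues of $\ad H$ are at least $-2$, and that $H=H'+H''$ with commuting integral $H',H''\in\fp$ such that $\ad H'=-1$ on the $(-2)$-eigenspace. Then
\[
z^Hh\in\cG_+\,z^{\hat H''}z^{\hat H'}
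\]
for some $K$-conjugates $\hat H'$ of $H'$ and $\hat H''$ of $H''$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h(0)=bk$ as in (F3). Taking a logarithm gives $h=b\,e^{zX(z)}k$, with $X$ holomorphic and $\g_0$-valued on the real axis. By \eqref{eq:conj} we have $z^Hbz^{-H}\in\cG_+$, so $z^Hh\in\cG_+z^He^{zX}k$. If $X=\sum X_m$ is the decomposition into eigenvectors of $\ad H$, then
\begin{equation}\label{eq:exp}
z^He^{zX}z^{-H}=\exp\sum_m z^{m+1}X_m(z).
\end{equation}

In case (1) this germ is regular. Hence $z^Hh\in\cG_+z^Hk=\cG_+z^{\hat H}$ with $\hat H=k^{-1}Hk$. Since $b$ preserves $E$, we have $k^{-1}E=h(0)^{-1}E$.

In case (2) put $\xi=X_{-2}(0)\in\g_0$ and write $e^{zX}=e^{zY}e^{z\xi}$. Then $Y(0)=X(0)-\xi$, so $Y_{-2}(0)=0$, and $z^He^{zY}z^{-H}$ is regular by \eqref{eq:exp}. Hence $z^Hh\in\cG_+z^He^{z\xi}k$. Because $[H',\xi]=-\xi$,
\begin{equation}\label{eq:trick}
z^He^{z\xi}=z^{H''}e^{\xi}z^{H'}.
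\end{equation}
Apply the constant case of (1) to $z^{H''}e^\xi$, and then move $k$ to the left by conjugating both exponents.
\end{proof}

\section{Generating $\Lt(G,V)$}\label{sec:gen}

We use Rellich's theorem \cite[Chapter II, Theorem 6.1]{Ka}: near $t=0$, a real analytic family of hermitian matrices can be written as $\sum\mu_i(t)\pi_i(t)$, with analytic real functions $\mu_i$ and analytic, mutually orthogonal, nonzero hermitian projections $\pi_i$ whose sum is $I$.

\begin{lem}\label{lem:svd}
Every $g\in\cG$ lies in $\cG_+z^H\cG_+$ for some integral $H\in\fp$.
\end{lem}

\begin{proof}
For real $t\ne0$ put $P(t)=g(t)^*g(t)$, and apply Rellich's theorem after clearing the pole. The eigenvalues of $P$ are meromorphic and positive on both sides of $0$, so they have the form $t^{2m_i}e^{2y_i(t)}$ with $m_i\in\Z$ and $y_i$ analytic. Thus
\[
\tfrac12\log P(t)=\log|t|\;H(t)+Y(t),\qquad H(t)=\sum m_i\pi_i(t),\quad Y(t)=\sum y_i(t)\pi_i(t).
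\]
The left side lies in $\fp$ by (F1). A real linear form that vanishes on $\fp$ must therefore vanish on $H(t)$, since $\log|t|$ is not a quotient of functions analytic at $0$. So $H(t)\in\fp$.

Only finitely many elements of $\fa$ have all their eigenvalues among the $m_i$. By (F2) the curve $H(t)$ lies in finitely many compact $K$-orbits, and hence in the orbit of $H:=H(0)$. The map from $K$ onto this orbit is an analytic submersion, so $H(t)=k(t)^{-1}Hk(t)$ for an analytic curve $k$ in $K$. This curve extends to a germ $k\in\cG_+$.

Put $a=gk^{-1}z^{-H}\in\cG$. On the real axis
\[
a^*a=k\,t^{-H(t)}P\,t^{-H(t)}k^{-1}=k\,e^{2Y}k^{-1}.
\]
So $a(t)$ and $a(t)^{-1}$ stay bounded as $t\to0$. Hence $a\in\cG_+$, and $g=az^Hk$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $\Gamma$ be a subgroup of $\cG$. Suppose that every integral element of $\fp$ is a sum of commuting integral elements $H\in\fp$ that satisfy
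\begin{equation}\label{eq:good}
z^H\cG_+\subset\cG_+\Gamma.
\end{equation}
Then $\cG=\cG_+\Gamma$.
\end{cor}

\begin{proof}
The set $\cG_+\Gamma$ is stable under left multiplication by $\cG_+$ and by each $z^H$ satisfying \eqref{eq:good}. By Lemma \ref{lem:svd}, every element of $\cG$ is a product of such germs.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be $\CSp(n,\C)$, $\SO(n,\C)$ or $\GGC$. Then $\Lt(G,V)$ is generated by the simple elements $p_{\al,E}$ with $\al\in\C\setminus\R$ and $E$ admissible.
\end{thm}

\begin{proof}
Take $G_0=G$, and let $\Gamma$ be generated by the germs $z^{H_E}$. By Lemma \ref{lem:linear}(2) and Proposition \ref{prop:dressing}, basic elements satisfy \eqref{eq:good}. By Lemma \ref{lem:linear}(1) and Corollary \ref{cor:criterion}, $\cG=\cG_+\Gamma$.

Now let $g\in\Lt(G,V)$ be singular at $\al$, and use $z=z_\al$ as a coordinate there. We obtain a product $\gamma$ of loops $p_{\al,E}^{\pm1}$ such that $g\gamma^{-1}$ is regular at $\al$, and hence at $\ol\al$. No new singular point has appeared. After finitely many such steps the loop is regular everywhere, and so equals $I$.
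\end{proof}

\begin{rem}
The argument also applies to any connected complex algebraic group $G\subset\GL(V)$ that is closed under adjoints, provided that each long root $\theta$ of each simple factor takes the value $1$ on some integral $H'\in\fa$. It then shows that the $p_{\al,H}$ generate $\Lt(G,V)$. Indeed, the coroots $\theta^\vee$ satisfy the hypothesis of Proposition \ref{prop:dressing}(2). If $H\in\fa$ is integral and $\ad H$ has an eigenvalue below $-1$, then $\theta(H)\ge2$ for some long root, namely a highest root in an ordering that makes $H$ dominant. In that case
\[
|H-\theta^\vee|^2=|H|^2-(\theta(H)-1)|\theta^\vee|^2<|H|^2.
\]
So every integral $H\in\fa$ is a sum of such coroots and one element covered by Proposition \ref{prop:dressing}(1), and Corollary \ref{cor:criterion} applies. The proviso holds whenever each long root makes an angle $\pi/3$ with another long root, and thus for all five exceptional groups.
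\end{rem}

\section{Generators for the twisted loop groups}\label{sec:twisted}

\subsection{The generator theorem}
For $g\in\Lt(G,V)$ put
\[
g^\sigma(\la)=\sigma(g(-\la))=j\,g(-\ol\la)\,j^{-1}.
\]
This is an involutive automorphism, and $p_{\al,E}^\sigma=p_{-\ol\al,jE}$. Its fixed points are the {\bf twisted} loops, which form the group $\Lts(G,V)$.

Let $f$ be a germ at $\al\in\C\setminus\R$ of a meromorphic map into $G$. By the proof of Theorem \ref{thm:main} there is a loop $[f]_\al\in\Lt(G,V)$, regular off $\{\al,\ol\al\}$, such that $f[f]_\al^{-1}$ is regular at $\al$. It is unique, because the quotient of two such loops is regular everywhere.

\begin{defn}
A loop is {\bf elementary} at $\al$ if it equals $[p_{\al,H}h]_\al$, with $H$ basic and $h$ a $G$-valued germ regular at $\al$. If $p$ is elementary at $\al\notin\R\cup i\R$, we set
\[
q(p)=[p^\sigma p^{-1}]_{-\al}\;p.
\]
\end{defn}

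By Proposition \ref{prop:dressing}, the elementary loops of the two classical groups are just the $p_{\al,E}^{\pm1}$, and those of $\GGC$ are products of two simple elements. The definition of $q(p)$ is the permutability construction of \cite{TW,DFG}. We write it out in Section \ref{sec:explicit}.

\begin{lem}
The loop $q(p)$ is twisted.
\end{lem}

\begin{proof}
The loop $q=q(p)$ is regular off $\{\pm\al,\pm\ol\al\}$. Moreover $qp^{-1}$ is regular at $\al$, and $q(p^\sigma)^{-1}$ is regular at $-\al$. The loop $q^\sigma$ has the same three properties, so $q^\sigma q^{-1}$ is regular everywhere.
\end{proof}

\begin{thm}\label{thm:twisted}
The group $\Lts(G,V)$ is generated by the loops $q(p)$, with $p$ elementary at a point of $\C\setminus(\R\cup i\R)$, together with the following loops for $\al\in i\R\setminus\{0\}$:
\begin{enumerate}
\item if $s^2=I$, the simple elements $p_{\al,E}$ with $E$ admissible and $sE=\ol E$;
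\item if $s^2=-I$, those products $p_{\al,L}p_{\al,M}$, with $L$ and $M$ isotropic lines, that are twisted.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g$ be twisted and singular at $\al$. Let $\Gamma$ be the group generated by the listed loops attached to $\al$, viewed as germs in the coordinate $z=z_\al$. It suffices to find $\gamma\in\Gamma$ with $g\gamma^{-1}$ regular at $\al$. This twisted loop is then regular at $\pm\al$ and $\pm\ol\al$ and has no new singular points, so we finish as before. By Corollary \ref{cor:criterion}, we need only choose $G_0$ so that $\cG(G_0)$ contains $g$ and $\Gamma$, and check \eqref{eq:good} for the summands in Lemma \ref{lem:linear}(1).

If $\al\notin i\R$, take $G_0=G$. For basic $H$ and $h\in\cG_+$, the loop $p=[z^Hh]_\al$ is elementary, and $z^Hh\in\cG_+p=\cG_+q(p)$.

If $\al\in i\R$, take $G_0=G^j$. Now $z_\al(-\ol\la)=\ol{z_\al(\la)}$, so $g\mapsto g^\sigma$ is the restriction to loops of the involution $f(z)\mapsto jf(\ol z)j^{-1}$ of $\cG(G)$. Its fixed group is $\cG(G^j)$, which therefore contains $g$ and $\Gamma$. In case (1), condition \eqref{eq:good} follows from Lemma \ref{lem:linear}(2) and Proposition \ref{prop:dressing}.

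In case (2) a summand $H$ is a sum of two commuting basic elements of $\g$. Let $h\in\cG_+(G^j)$. Applying Proposition \ref{prop:dressing}(1) twice in $\cG(G)$ gives $[z^Hh]_\al=p_{\al,L}p_{\al,M}$ for some $L$ and $M$. The involution fixes $z^Hh$, so by uniqueness it fixes this product. Thus the product lies in $\Gamma$, and \eqref{eq:good} holds.
\end{proof}

\subsection{Explicit form of the generators}\label{sec:explicit}
The proofs are now complete, and it remains to compare our generators with those of \cite{DFG}. The loops $q(p)$ are computed from Proposition \ref{prop:dressing}(1). Since $p_{\al,E}^{-1}=p_{\ol\al,E}$, and $q(p)$ is the same whether formed at $\al$ or at $\ol\al$, inverses need no separate formula.

\subsubsection*{The group $\SO(n,\C)$}
Here $p_{\al,L}^\sigma=p_{-\al,sL}$, so
\[
q(p_{\al,L})=p_{-\al,\,p_{\al,L}(-\al)sL}\;p_{\al,L}.
\]
This is the loop $q_{\al,L}$ of \cite{DFG}. For $s^2=I$, Theorem \ref{thm:twisted} is exactly the statement given there.

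For $s=J$ and $n=2m\ge4$ that statement needs the correction in case (2). As $j^2=-I$, no line satisfies $sL=\ol L$, so all the generators listed in \cite{DFG} are regular on $i\R$. But for $L=\C(e_1+ie_2)$ the loops $p_{i,L}$ and $p_{i,jL}$ commute, and their product is twisted and has a pole at $i$.

\subsubsection*{The group $\CSp(n,\C)$}
For a Lagrangian $W$ we have $\ol W^\perp=JW$, so $p_{\al,W}^\sigma=z_{-\al}^{-1}p_{-\al,JW}$ and
\[
q(p_{\al,W})=z_{-\al}^{-1}\;p_{-\al,\,p_{\al,W}(-\al)JW}\;p_{\al,W}.
\]
This is the loop $q_{\al,W}$ of \cite{DFG} multiplied by the scalar $z_{-\al}^{-1}$. The scalar cannot be left out. Without it the determinant is a nonconstant even function of $\la$, whereas twisted loops satisfy $\det g(\la)\det g(-\la)=1$.

\subsubsection*{The group $\GGC$}
In \cite{DFG} the generators are written in terms of simple elements of $\SO(7,\C)$. The following lemma provides the translation.

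\begin{lem}
The loops elementary at $\al$ for $\GGC$ are the products $p_{\al,L}p_{\al,M}$, where $L\perp M$ are isotropic lines and $L+\pi_{(L\oplus\ol L)^\perp}M$ is a complex coassociative plane.
\end{lem}

\begin{proof}
We omit $\al$ from the notation. Let $p=[p_Eh]$. Splitting $E$ into two orthogonal lines and dressing twice in $\SO(7,\C)$ gives $p=p_Lp_M$, by uniqueness. Since $p\in\cG_+p_E\cG_+$, its pole at $z=0$ is simple, and the image of the residue is a complex coassociative plane. The coefficient of $z^{-2}$ in $p_Lp_M$ is $\pi_{\ol L}\pi_{\ol M}$, so $L\perp M$. The coefficient of $z^{-1}$ has image inside $\ol L+\pi_{(L\oplus\ol L)^\perp}\ol M$. So this space is a complex coassociative plane, and so is its conjugate.

Conversely, given such $L$ and $M$, call the plane $E$. It has an orthonormal basis $u,v$ with $L=\C u$ and $M=\C(v+c\ol u)$ for some $c\in\C$. Then $\xi=\ol c\,u\wedge v$ lies in $\g$, and
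\[
p_{\ol E}\,e^{z\xi}=p_{\C\ol v}\,e^\xi\,p_{\ol L},\qquad e^{-\xi}\ol v=\ol v+\ol cu\in\ol M.
\]
By Proposition \ref{prop:dressing}(1), $[p_{\ol E}e^{z\xi}]=p_{\ol M}p_{\ol L}=(p_Lp_M)^{-1}$. Inverting gives $p_Lp_M\in\cG_+p_E\cG_+$, so this loop is elementary.
\end{proof}

Thus the elementary loops $p=p_{\al,L}p_{\al,M}$ are the loops called $p_{\al,L,M}$ in \cite{DFG}. Dressing twice at $-\al$ gives $q(p)=p_{-\al,L'}\,p_{-\al,M'}\,p$, where
\[
M'=p(-\al)sM,\qquad L'=\bigl(p_{-\al,M'}\;p\;p_{-\al,sM}^{-1}\bigr)(-\al)\,sL.
\]
This is their $q_{\al,L,M}$. At imaginary $\al$ they use all the twisted loops $p_{\al,L,M}$ with $sL=\ol L$ and $sM=\ol M$. Our $p_{\al,E}$ are among these, because a $j$-invariant plane splits into orthogonal $j$-invariant lines. So Theorem \ref{thm:twisted} implies their theorem for $\GG/\SO(4)$.

\end{document}
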